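\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\X}{\mathbb X}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skw}}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Dense solvability of the Ericksen--Leslie model equipped with the Oseen--Frank energy in the class of weak solutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

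\begin{document}
\maketitle

\begin{abstract}
We study the Ericksen--Leslie system with the Oseen--Frank energy on the three-dimensional torus, with the Ericksen stress in divergence form. For general data of finite energy, this system has so far been solved only in a measure-valued or similarly generalized sense. We show that all measures can be removed by changing the external forces on a set of times of arbitrarily small measure. For all positive Frank constants and all data of finite energy, the corrected problem has a global weak solution satisfying the energy inequality. The correction stays bounded in the energy norm. For equal Frank constants, it can be made arbitrarily small in this norm. The solutions are constructed by a flow with surgery.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For many nonlinear evolution equations, the energy is the only quantity that is controlled for large data. For the Navier--Stokes equations, this suffices to construct weak solutions (Leray~\cite{leray}). When it does not suffice, one may enlarge the solution concept. Alternatively, one may keep the concept and ask for how many data it is adequate. The second point of view goes back to Fursikov~\cite{fursikov} (see also Sohr and von Wahl~\cite{sohr}). He showed that the Navier--Stokes equations have strong solutions for a dense set of forces, where density is measured in norms weaker than the energy norm.

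The Ericksen--Leslie model~\cite{ericksen,leslie} describes the flow of a nematic liquid crystal by a velocity $v$ and a unit vector field $d$, the director. The director acts on the fluid through the Ericksen stress, which is quadratic in $\nabla d$. The energy bounds this stress only in $L^1$, so it may concentrate along approximating sequences.

Lin and Liu~\cite{linliu} treated a model in which the constraint $|d|=1$ is relaxed. With the constraint, global weak solutions exist in two dimensions~\cite{llw,hongxin,wangwang}, where concentrations of the stress cancel (see Kortum~\cite{kortum} for the simplified model). In three dimensions, smooth solutions may blow up~\cite{hllw}, and the existence of global weak solutions is a well-known open problem, even for the simplified model~\cite[Question~2.2]{survey}. For that model, Lin and Wang~\cite{linwang} solved the problem for directors with values in a hemisphere, and Kortum and Wang~\cite{kortumwang} treated axisymmetric flows without swirl. The hemisphere condition is still needed in the recent work~\cite{brandt}. It rests on a maximum principle that is lost for the full Leslie stress or unequal Frank constants. For the full model and general data, Lasarzik constructed measure-valued solutions~\cite{las1} and proved their weak-strong uniqueness~\cite{las2}; see also~\cite{reiter} for energy-variational solutions.

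Our aim is to dispense with the measures. Theorem~\ref{thm:main} states that, for arbitrary data and Frank constants, a weak solution with energy inequality exists once the external forces are changed on a suitable set of times of arbitrarily small measure. The corrected forces remain in the energy class. For equal Frank constants, the correction is arbitrarily small in the energy norm itself. We do not solve the problem for prescribed forces, and in particular not for vanishing forces. The correction cannot be removed by a plain limit passage, since weak solutions are not stable under strong convergence of the forces (Proposition~\ref{prop:ex}).

The new tool is a flow with surgery. Whenever the director stores removable energy on a small scale, we freeze the system and remove this energy along an explicit path. The residual of the path is the correction of the forces. The main difficulty is that freezing a singular director requires $(v\cdot\nabla)d\in L^2$ and an elastic force in $H^{-1}$, and the energy gives neither. We therefore always operate on the \emph{smallest} scale on which a surgery is possible. The absence of surgeries below this scale yields a Hardy inequality with weight $|\nabla d|^2$. This inequality pays for the freezing, and the estimates behind it give compactness. For equal constants, energy concentrates on thin tubes, and we show that a tube can be removed at a cost that is arbitrarily small compared with its energy.

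Several ideas are borrowed. Removing necks of positive size is familiar from geometric flows~\cite{hamilton}. We rely on the theory of minimizers of Hardt, Kinderlehrer and Lin~\cite{hkl1,hkl2}. Tubes are extracted by the blow-up argument of Lin~\cite{lin}, which is also used in~\cite{linwang}, and singular points are counted by cone splitting as in~\cite{cheeger,naber}. The time discretization is a variant of the one used for the harmonic map flow in~\cite{bcgs}.

Section~\ref{sec:model} contains the model and the main result, and Section~\ref{sec:pre} collects estimates for a fixed time. Surgeries are constructed in Section~\ref{sec:sur} for general constants and in Section~\ref{sec:equal} for equal constants. The main result is proved in Section~\ref{sec:main}. The appendix contains the example mentioned above.

\subsection*{Notation}
Let $\Omega=\R^3/\mathbb Z^3$. Balls $B_r(x)\subset\Omega$ have radius at most $1/4$ and are identified with Euclidean balls. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$ in space. The subscript $\sigma$ marks spaces of solenoidal fields, and $C_w$ stands for weak continuity. We set $(\nabla d)_{ij}=\partial_jd_i$, $P_d=\mathrm{Id}-d\otimes d$ and $\Pi(a)=a/|a|$. The scaled energy of a map $u$ is
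\[
\Theta_u(x,r)=\frac1r\int_{B_r(x)}|\nabla u|^2 ,
\]
and $\Theta=\Theta_d$. The letter $c$ denotes a generic positive constant.

\section{Model and main result}\label{sec:model}

\subsection*{Governing equations}
We take the system of~\cite{las2} and include Leslie's director body force $h$ along with the body force $g$:
\begin{subequations}\label{EL}
\begin{align}
\partial_tv+(v\cdot\nabla)v+\nabla P+\nabla\cdot T^E-\nabla\cdot T^L&=g, & \nabla\cdot v&=0,\\
d\times\big(e+\lambda Ad+q-h\big)&=0, & |d|&=1 .
\end{align}
\end{subequations}
Here $A=(\nabla v)_\sym$ and $e=\partial_td+(v\cdot\nabla)d-(\nabla v)_\skw d$. The molecular field $q$ and the Ericksen stress $T^E$ are defined below. The Leslie stress is
\begin{align*}
T^L={}&\mu_1(d\cdot Ad)\,d\otimes d+\mu_4A+(\mu_5+\mu_6)(d\otimes Ad)_\sym\\
&+(\mu_2+\mu_3)(d\otimes e)_\sym+\lambda(d\otimes Ad)_\skw+(d\otimes e)_\skw .
\end{align*}
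We assume Parodi's relation and dissipativity,
\begin{equation}\label{coef}
\lambda=\mu_2+\mu_3,\qquad \mu_4>0,\qquad \mu_1+\lambda^2\ge0,\qquad \mu_5+\mu_6-\lambda^2\ge0 .
\end{equation}
For matrices $G,G'$, define
\begin{gather*}
L(d)G=\lambda P_dG_\sym d-G_\skw d,\\
\mathbb C(d)G:G'=(\mu_1+\lambda^2)(d\cdot Gd)(d\cdot G'd)+\mu_4G_\sym:G'_\sym+(\mu_5+\mu_6-\lambda^2)G_\sym d\cdot G'_\sym d,
\end{gather*}
and set
\begin{equation}\label{N}
N=\partial_td+(v\cdot\nabla)d+L(d)\nabla v .
\end{equation}
Inserting $e=N-\lambda P_dAd$ gives $T^L:G=\mathbb C(d)\nabla v:G+N\cdot L(d)G$. We only use that $L$ and $\mathbb C$ are smooth, that $L(d)G\perp d$, and that $\mathbb C(d)G:G\ge\mu_4|G_\sym|^2$. Hence our results also hold for the simplified model of~\cite{linwang}, in which $L=0$.

\subsection*{The Oseen--Frank energy}
Let $K_1,K_2,K_3>0$ and $K=\min K_i$. We write $\F(d;D)=\int_DF(d,\nabla d)$ and $\F(d)=\F(d;\Omega)$, where
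\[
2F(d,\nabla d)=K_1(\nabla\cdot d)^2+K_2(d\cdot\nabla\times d)^2+K_3|d\times\nabla\times d|^2+K\big(\tr((\nabla d)^2)-(\nabla\cdot d)^2\big).
\]
The last term has integral zero over $\Omega$, so it affects neither $\F$ nor its variations. It ensures that the quadratic form $S\mapsto F(z,S)$ satisfies $2F(z,S)\ge K|S|^2$ for $|z|=1$. Equality holds if $K_1=K_2=K_3$. We set
\[
T^E(d)=\nabla d^TF_S(d,\nabla d),\qquad \F'(d)[\xi]=\int F_S(d,\nabla d):\nabla\xi+F_z(d,\nabla d)\cdot\xi .
\]

A map $d\in H^1(D;\Sp)$ has the \emph{molecular field} $q=q(d)\in L^2(D)$ if $q\cdot d=0$ and
\[
\F'(d)[\psi\times d]=(q,\psi\times d)\qquad\text{for all }\psi\in C_c^\infty(D;\R^3).
\]
By approximation, $\F'(d)[\xi]=(q,\xi)$ then holds for all compactly supported $\xi\in H^1\cap L^\infty$ with $\xi\cdot d=0$. Such a map is \emph{stationary} if, in addition,
\begin{equation}\label{stat}
(T^E(d)-F\,\mathrm{Id},\nabla X)=(q,(X\cdot\nabla)d)\qquad\text{for all }X\in C_c^\infty(D;\R^3).
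\end{equation}
Both identities are local, and both hold for maps of class $H^2$.

\subsection*{Weak solutions and main theorem}
Let $0<T<\infty$. The energy space for the forces $(g,h)$ is $\X=L^2(0,T;(H^1_\sigma)^*\times L^2)$. The total energy and its rate of decrease are
\[
\E(v,d)=\tfrac12\|v\|^2+\F(d),\qquad
\mathcal R=(\mathbb C(d)\nabla v,\nabla v)+\|N\|^2-\langle g,v\rangle-(h,N-L(d)\nabla v).
\]

\begin{defi}[Leray--Hopf solution]\label{def:weak}
A pair
\[
v\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;H^1),\qquad d\in C_w([0,T];H^1),\qquad |d|=1,
\]
with $(v,d)(0)=(v_0,d_0)$ is a Leray--Hopf solution of~\eqref{EL} if the following holds.
\begin{itemize}
\item[(i)] The distribution $N$ in~\eqref{N} belongs to $L^2(0,T;L^2)$, and $q(d)=P_dh-N$ for a.e.~$t$.
\item[(ii)] For every smooth solenoidal $\varphi$, in the sense of distributions on $(0,T)$,
\begin{equation}\label{mom}
\frac{\mathrm d}{\mathrm dt}(v,\varphi)+((v\cdot\nabla)v,\varphi)-(T^E(d),\nabla\varphi)+(\mathbb C(d)\nabla v,\nabla\varphi)+(N,L(d)\nabla\varphi)=\langle g,\varphi\rangle .
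\end{equation}
\item[(iii)] For every $t\in[0,T]$,
\begin{equation}\label{energy}
\E(v(t),d(t))+\int_0^t\mathcal R\,\mathrm ds\le\E(v_0,d_0).
\end{equation}
\end{itemize}
\end{defi}

For $h=0$, this corresponds to a suitable measure-valued solution of~\cite{las2} whose oscillation measure is $\delta_{\nabla d}$ and whose concentration and defect measures vanish.

\begin{theorem}\label{thm:main}
Let $K_1,K_2,K_3>0$ and assume~\eqref{coef}. Let $v_0\in L^2_\sigma$, $d_0\in H^1(\Omega;\Sp)$ and $(g_0,h_0)\in\X$. There is a constant $C$ with the following property. For every $\eps>0$ there are a set $I\subset(0,T)$ and forces $(g,h)\in\X$ with
\[
|I|<\eps,\qquad (g,h)=(g_0,h_0)\ \text{ outside }I,\qquad \|(g,h)-(g_0,h_0)\|_\X\le C,
\]
such that~\eqref{EL} has a Leray--Hopf solution with initial value $(v_0,d_0)$ and forces $(g,h)$. For a.e.~$t\notin I$, the director $d(t)$ is of class $H^2_{\rm loc}$ outside a closed set of Hausdorff dimension less than one.

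If $K_1=K_2=K_3$, one can achieve in addition that
\[
\|(g,h)-(g_0,h_0)\|_\X<\eps
\]
and that these closed sets are finite.
\end{theorem}

H\"older's inequality on $I$ gives the following consequence.

\begin{corollary}
For every initial value of finite energy, the forces in $\X$ that admit a Leray--Hopf solution are dense in $L^s(0,T;(H^1_\sigma)^*\times L^2)$ for all $1\le s<2$. For equal Frank constants, this also holds for $s=2$.
\end{corollary}

\begin{rem}
The set $I$ is a countable union of intervals and may be dense. Since the initial value is arbitrary and~\eqref{energy} holds at $t=T$, the theorem can be applied on consecutive intervals with $\eps2^{-j}$ in place of $\eps$. This gives solutions on $(0,\infty)$.
\end{rem}

\section{Preliminaries}\label{sec:pre}

An \emph{equilibrium} is a minimizer $d$ of $\F(u)-(f,u)$ in $H^1(\Omega;\Sp)$ for some smooth $f$. Outer and inner variations show that it is stationary with $q=P_df$. Its \emph{deficit} is
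\[
\D(x,r)=\frac1r\sup\big\{\F(d)-\F(u):\ u\in H^1(\Omega;\Sp),\ u=d\text{ outside }B_r(x)\big\}.
\]
By minimality,
\begin{equation}\label{deficit}
\D(x,r)\le c\|f\|_{L^\infty}r^2 .
\end{equation}
The point of the estimates below is that they do not depend on $\|f\|_{L^\infty}$. We use the following known results.

\begin{itemize}
\item[(A)] Let $D$ be a ball or an annulus, and let $w\in H^1(D;\R^3)$ have a trace of unit length. Then there is $u\in H^1(D;\Sp)$ with the same trace and $\|\nabla u\|\le c\|\nabla w\|$, where $c$ is absolute \cite{hkl1,hkl2}.
\item[(B)] There are $p_0>2$, $\eps_*>0$, $\sigma\in(0,\frac12)$ and $c$, depending only on $F$, such that every minimizer $u$ of $\F(\cdot\,;B_{r/2}(x))$ for its own boundary values satisfies $\int_{B_{r/4}(x)}|\nabla u|^{p_0}\le cr^{3-p_0}$ \cite{hkl2}. If $\Theta_u(x,r/2)\le\eps_*$, then $\Theta_u(x,\sigma r)\le\frac1{24}\Theta_u(x,r/2)$ \cite[Sec.~2]{hkl1}.
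\item[(C)] For small $\eps_*$, an equilibrium is smooth near every point $x$ with $\liminf_{r\to0}\Theta(x,r)\le\eps_*$ \cite{hkl1,luckhaus}. The threshold is independent of $f$, which disappears under rescaling. In particular, the singular set has $\mathcal H^1$-measure zero.
\item[(D)] On a ball, a map in $H^1(B;\Sp)$ with smooth trace is an $H^1$-limit of $\Sp$-valued maps with the same trace that are smooth on $\overline B$ except at finitely many interior points \cite{bz}.
\item[(E)] If $s>1$, $V\ge0$ and $\int_{B_\rho}V^s\le\rho^{3-2s}$ for all balls $B_\rho\subset\R^3$, then $\int V\varphi^2\le c_s\int|\nabla\varphi|^2$ for all $\varphi\in C_c^\infty(\R^3)$ (the Fefferman--Phong inequality \cite{fefferman}).
\end{itemize}

\begin{lemma}\label{lem:H2}
There is $\eps_1\in(0,\eps_*)$ with the following property. Let $d$ be an equilibrium with $r\|q\|^2\le1$ and $\Theta(y,\rho)\le\eps_1$ for all $y\in B_r(x)$ and $\rho\le r$. Then $d$ is smooth in $B_r(x)$ and $r\int_{B_{r/2}(x)}|\nabla^2d|^2\le c$.
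\end{lemma}

\begin{proof}
Smoothness follows from (C). We rescale to $B_r(x)=B_1$. The field $\mathcal Q=F_z-\nabla\cdot F_S$ satisfies $q=P_d\mathcal Q$ and $|\mathcal Q|\le c(|\nabla^2d|+|\nabla d|^2)$. For a cut-off function $\chi$, let $\xi=-\partial_k(\chi^2\partial_kd)$, so that $\xi\cdot d=\chi^2|\nabla d|^2$. Then
\[
\int\partial_kF_S:\nabla(\chi^2\partial_kd)+(F_z,\xi)=(\mathcal Q,\xi)=(q,\xi)+(\mathcal Q\cdot d,\chi^2|\nabla d|^2).
\]
For $B_{4\rho}=B_{4\rho}(y)\subset B_{3/4}(0)$, coercivity and Young's inequality give
\[
\int_{B_\rho}|\nabla^2d|^2\le c\int_{B_{2\rho}}\big(|\nabla d|^4+\rho^{-2}|\nabla d|^2+|q|^2\big).
\]
Now let $G=\chi\nabla d$, where $\chi$ is a cut-off between $B_{2\rho}$ and $B_{4\rho}$. Comparing $G$ with its mean on a ball of radius $s$ gives $|G|\le cs\,\mathrm M(\nabla G)+c\sqrt{\eps_1}/s$, where $\mathrm M$ is the maximal operator. Optimizing in $s$, as in Hedberg~\cite{hedberg}, we get $|G|^2\le c\sqrt{\eps_1}\,\mathrm M(\nabla G)$. Hence $\int|G|^4\le c\eps_1\int|\nabla G|^2$, and
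\[
\rho\int_{B_\rho}|\nabla^2d|^2\le c\eps_1\,\rho\int_{B_{4\rho}}|\nabla^2d|^2+c .
\]
Let $S<\infty$ be the supremum of the left-hand side over all balls with $B_{8\rho}(y)\subset B_{3/4}(0)$. The ball $B_{4\rho}(y)$ is covered by a bounded number of admissible balls of radius $\rho/2$. Thus $S\le c\eps_1S+c$, which proves the assertion for small $\eps_1$.
\end{proof}

\begin{lemma}\label{lem:approx}
For every $\kappa>0$ there is $\eta_0>0$ such that the following holds. If $\D(x,r)\le\eta_0$, then there is a minimizer $u$ on $B_{r/2}(x)$ with $\int_{B_{r/2}(x)}|\nabla(d-u)|^2\le\kappa r$.
\end{lemma}

\begin{proof}
Consider maps $d_k$ on $B_1$ whose deficits tend to zero. It suffices to find a subsequence that converges in $H^1(B_{1/2})$ to a minimizer. For $s<t<1$, let $\chi$ be a cut-off between $B_s$ and $B_t$. Applying (A) to $(1-\chi)d_k$ on $B_t$ gives
\[
\int_{B_s}|\nabla d_k|^2\le c\int_{B_t\setminus B_s}|\nabla d_k|^2+c(t-s)^{-2}.
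\]
By hole filling and the usual iteration, $d_k$ is bounded in $H^1_{\rm loc}(B_1)$. We may assume that $d_k\rightharpoonup d$ and $|\nabla d_k|^2\mathrm dx\rightharpoonup\nu$.

Fix $s\in(\frac12,1)$ with $\nu(\partial B_s)=0$, and let $u$ be $\Sp$-valued with $u=d$ outside $B_{1/2}$. We compare $d_k$ with the map that equals $u$ on $B_s$ and is obtained by applying (A) to $\chi d+(1-\chi)d_k$ on $B_t\setminus B_s$. Its energy on the annulus is at most $c\,\nu(\overline{B_t}\setminus B_s)+o(1)$. Letting $k\to\infty$ and then $t\downarrow s$ yields $\limsup\F(d_k;B_s)\le\F(u;B_s)$. Thus $d$ is a minimizer on $B_{1/2}$. The choice $u=d$ gives convergence of the energies and, by coercivity, strong convergence.
\end{proof}

From now on, we fix $\eps_0>0$ with $12\eps_0\le\eps_1$ and $2\eps_0\le\sigma\eps_1$.

\begin{defi}\label{def:tame}
Let $0\le a<1$ and $Z_s=\{y:\Theta(y,\rho)\ge\eps_0\text{ for all }\rho\in[s,r]\}$. An equilibrium $d$ is \emph{$(C,a)$-tame below $r$} if the following holds for all $x$ and all $0<s\le\rho\le r$.
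\begin{itemize}
\item[(T1)] If $\Theta(x,\rho)<\eps_0$, then $d$ is smooth in $B_{\rho/4}(x)$ and $\rho\int_{B_{\rho/4}(x)}|\nabla^2d|^2\le C$.
\item[(T2)] The set $Z_s\cap B_\rho(x)$ can be covered by $C(\rho/s)^a$ balls of radius $s$.
\end{itemize}
\end{defi}

The \emph{Hardy constant} $\Lambda(u;D)$ is the least number $\Lambda\ge1$ with $\int_D|\nabla u|^2\varphi^2\le\Lambda\int_{\R^3}|\nabla\varphi|^2$ for all $\varphi\in C_c^\infty(\R^3)$. It is invariant under dilations, subadditive in $D$, and at most $1+c\|\nabla u\|_{L^3(D)}^2$.

\begin{lemma}\label{lem:tame}
Let $d$ be $(C,a)$-tame below $r$ and let $2<p<3-a$. Then $d\in W^{1,p}\cap W^{2,1}(\Omega)$. With a constant $c$ depending on $C$, $a$ and $p$, we have
\begin{gather}
\int_{B_\rho(x)}|\nabla d|^p\le c\rho^{3-p},\qquad \int_{B_\rho(x)}|\nabla^2d|\le c\rho,\qquad \Lambda(d;B_r(x))\le c\qquad(\rho\le r),\label{tame}\\
\int_\Omega|\nabla d|^2\varphi^2\le c\,(1+\F(d))\,r^{-2/3}\|\varphi\|_{H^1}^2\qquad(\varphi\in H^1(\Omega)).\label{hardy}
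\end{gather}
\end{lemma}

\begin{proof}
If $y\notin Z_s$, then (T1) and Sobolev's inequality bound $\|\nabla d\|_{L^6}+\|\nabla^2d\|_{L^2}$ on $B_{s/4}(y)$ by $cs^{-1/2}$. On this ball, therefore, $\int|\nabla d|^p\le cs^{3-p}$ and $\int|\nabla^2d|\le cs$. The set $B_\rho(x)\setminus Z_\rho$ is covered by $c$ such balls with $s=\rho$. For $s=2^{-j}\rho$ and $j\ge1$, the set $B_\rho(x)\cap Z_{2s}\setminus Z_s$ is covered by $c2^{ja}$ such balls. Summation over $j$ gives the first two bounds. The singular set lies in $\bigcap_sZ_s$ and has dimension at most $a$, so it is removable for $\nabla d\in W^{1,1}$. The third bound follows from (E).

Cover $\Omega$ by balls $B_i$ of radius $r$ with bounded overlap. Let $\varphi_i$ be the mean of $\varphi$ on $B_i$ and $E_i=\int_{B_i}|\nabla d|^2\le cr$. By the third bound and an extension, $\int_{B_i}|\nabla d|^2(\varphi-\varphi_i)^2\le c\int_{B_i}|\nabla\varphi|^2$. Finally,
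\[
\sum_i\varphi_i^2E_i\le\Big(\sum_i\varphi_i^6\Big)^{1/3}\Big(\sum_iE_i^{3/2}\Big)^{2/3}\le cr^{-1}\|\varphi\|_{L^6}^2\big(r^{1/2}\F(d)\big)^{2/3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:almost}
There are $\eta_0>0$, $C_0$ and $a_0<1$, depending only on $F$, with the following property. An equilibrium with $r\|q\|^2\le1$ and $\D(x,\rho)\le\eta_0$ for all $x$ and all $\rho\le r$ is $(C_0,a_0)$-tame below $r$.
\end{lemma}

\begin{proof}
We take $\eta_0$ from Lemma~\ref{lem:approx}, for a number $\kappa\le\sigma\eps_0/2$ fixed below.

Let $\Theta(y,\rho)\le2\eps_0$. The minimizer $u$ from Lemma~\ref{lem:approx} has $\Theta_u(y,\rho/2)\le12\eps_0$. By (B),
\[
\Theta(y,\sigma\rho)\le2\Theta_u(y,\sigma\rho)+2\kappa/\sigma\le2\eps_0 .
\]
By iteration, $\Theta(y,\rho')\le2\eps_0/\sigma\le\eps_1$ for all $\rho'\le\rho$. If $\Theta(x,\rho)<\eps_0$, this applies to all balls $B_{\rho/2}(y)$ with $y\in B_{\rho/2}(x)$. Lemma~\ref{lem:H2} gives (T1).

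Let $\varsigma\in(0,\frac12)$ and $R\le r/8$. We claim that $B_R(x)\cap Z_{\varsigma R/2}$ can be covered by at most $1/(2\varsigma)$ balls of radius $\varsigma R$. Otherwise, there are between $1/(2\varsigma)$ and $1/\varsigma$ disjoint balls of radius $\varsigma R/2$ with centers in this set. Their union $Y\subset B_{2R}(x)$ has measure at most $c\varsigma^2R^3$. Lemma~\ref{lem:approx} on $B_{8R}(x)$, (B) and H\"older's inequality give
\[
\tfrac14\eps_0R\le\int_Y|\nabla d|^2\le16\kappa R+c\varsigma^{2-4/p_0}R .
\]
This is false if $\varsigma$ and $\kappa$ are small. Iterating the claim gives (T2), with $a_0$ defined by $\varsigma^{-a_0}=1/(2\varsigma)$.
\end{proof}

For the rest of the paper, we fix $\eta=\min\{\eta_0/8,K\}$ and an exponent $p$ with $2<p<\min\{5/2,3-a_0\}$.

\section{Surgeries}\label{sec:sur}

Let $Q=(0,1)\times B_1$ and $D\gamma=(\partial_t\gamma,\nabla\gamma)$.

\begin{defi}\label{def:sur}
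A \emph{path} is a map $\gamma\in C([0,1];L^2(B_1))$ with values in $H^1(B_1;\Sp)$ that has the following properties. It satisfies $\gamma(t)=\gamma(0)$ outside $B_{1/2}$, and $\gamma(t)$ is stationary for a.e.~$t$. Its \emph{action} and \emph{size},
\begin{align*}
\mathcal A(\gamma)&=\int_0^1\big(\|\partial_t\gamma\|^2+\Lambda(\gamma;B_1)\|q(\gamma)\|^2\big)\,\mathrm dt,\\
\mathcal S(\gamma)&=\|D\gamma\|_{L^p(Q)}+\|D\gamma\|_{BV(Q)}+\int_0^1\Lambda(\gamma;B_1)\,\mathrm dt,
\end{align*}
are finite. For all $t\in[0,1]$,
\begin{equation}\label{chain}
\F(\gamma(t);B_1)\le\F(\gamma(0);B_1)+\int_0^t(q(\gamma),\partial_t\gamma)\,\mathrm ds .
\end{equation}
A \emph{$\theta$-surgery of radius $r$} for $d$ is a path with $\gamma(0)=d(x+r\,\cdot)$ for some $x$ and
\[
\F(\gamma(1);B_1)\le\F(\gamma(0);B_1)-\eta,\qquad \mathcal A(\gamma)\le\theta,\qquad \mathcal S(\gamma)\le r^{-1/2}.
\]
\end{defi}

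Two or three consecutive paths can be concatenated by rescaling time. The action and the size of the result are at most an absolute constant times the respective sums.

We call a map \emph{conical} near a sphere if it is smooth and independent of the radial variable there. A map that is smooth near a sphere, or up to it from one side, can be made conical by a radial reparametrization in a thin layer. The change in $H^1\cap L^\infty$ is arbitrarily small.

\begin{lemma}\label{lem:target}
Let $w\in H^1(B;\Sp)$ have a smooth trace on the boundary of the ball $B$, and let $\kappa>0$. Then there is a stationary map $u\in W^{1,p}\cap W^{2,1}(B;\Sp)$ with the same trace that is conical near $\partial B$ and satisfies $\Lambda(u;B)<\infty$ and $\F(u;B)\le\F(w;B)+\kappa$.
\end{lemma}

\begin{proof}
Call a map with all these properties except the energy bound a \emph{filling} of its trace. We first show that every smooth map $\Sp\to\Sp$ has a filling. Let $k$ be its degree. By (A), there is $w_0\in H^1(\Omega;\Sp)$ that equals a $0$-homogeneous map of degree $k$ on some ball. Let $u_j$ minimize $\F(u)+j\|u-w_j\|^2$, where $w_j$ is smooth and $j\|w_j-w_0\|^2\to0$. Then $u_j$ is an equilibrium, and $u_j\to w_0$ in $H^1$ by comparison with $w_0$. By (C) and Fubini's theorem, there is a concentric sphere near which all $u_j$ are smooth and on which a subsequence converges in $H^1$. For some $j$, the degree of $u_j$ on this sphere is $k$. By~\eqref{deficit} and Lemma~\ref{lem:almost}, $u_j$ is tame below some radius, so Lemma~\ref{lem:tame} applies to it. Maps of equal degree are smoothly homotopic. Attaching a homotopy in an annulus and rescaling gives the filling.

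By (D), we may assume that $w$ is smooth except at finitely many points $x_i$ and conical near $\partial B$. Since $w\in H^1$, there are small radii $\rho$ for which $\rho\int_{\partial B_\rho(x_i)}|\nabla w|^2$ is arbitrarily small. We make $w$ conical near these spheres and extend it $0$-homogeneously to the inside, at an arbitrarily small cost of energy. On $B_{\rho'}(x_i)$ with $\rho'\ll\rho$, we replace the cone by a scaled filling of its trace, whose energy is $O(\rho')$.
\end{proof}

\begin{proposition}\label{prop:general}
There are $\theta_0,r_0>0$, depending only on $F$, with the following property. Let $d$ be an equilibrium, $r\le r_0$ and $r\|q\|^2\le1$. If $d$ has no $\theta_0$-surgery of radius at most $r$, then $d$ is $(C_0,a_0)$-tame below $r/4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:almost}, it suffices to show that $\D\le\eta_0$ on all balls of radius at most $r/4$. Suppose that this fails for $\theta_0=k$ and $r_0=1/k$, for every $k$. By~\eqref{deficit}, the radii of the balls with $\D>\eta_0$ have a positive infimum. We choose such a ball $B_{\rho_k}(x_k)$ with $\rho_k\le r/4$ and $\rho_k$ less than twice the infimum. The $k$-th equilibrium is then $(C_0,a_0)$-tame below $\rho_k/2$.

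Let $d_k$ be its rescaling from $B_{4\rho_k}(x_k)$ to $B_1$. By Lemma~\ref{lem:tame}, the maps $d_k$ are bounded in $W^{1,p}\cap W^{2,1}(B_1)$, and $\Lambda(d_k;B_1)$ and $\|q(d_k)\|$ are bounded. There are $\Sp$-valued maps $w_k$ that equal $d_k$ outside $B_{1/4}$ and satisfy $\F(w_k;B_1)\le\F(d_k;B_1)-\eta_0/4$. Along a subsequence, we construct paths that start at $d_k$, have bounded action and size, and lower the energy by $\eta_0/8$. Since $\rho_k\to0$, they are $k$-surgeries for large $k$, which is a contradiction.

\emph{Step 1: a conical shell.} By (T2), the radii of the spheres around $0$ that meet $Z_s\cap B_1$ lie in $cs^{-a_0}$ intervals of length $2s$. We fix $s$ so small that their total length is below $1/8$. After passing to a subsequence, (T1) provides a fixed shell $\Sigma\subset B_{1/2}\setminus B_{1/4}$ on which the $d_k$ are smooth and bounded in $H^2$. We may assume that they converge in $H^1\cap L^\infty(\Sigma)$.

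Let $\partial B_b$ be the middle sphere of $\Sigma$, and let $\chi\in C_c^\infty(\Sigma;[0,1])$ equal one near it. Choose a smooth map $\tilde d:\overline\Sigma\to\Sp$ that is conical near $\partial B_b$ and close to $\lim d_k$ in $H^1\cap L^\infty(\Sigma)$. The paths
\[
\gamma(t)=\Pi\big(d_k+t\chi(\tilde d-d_k)\big)
\]
and their time derivatives are bounded in $H^2(\Sigma)$, and $\gamma(t)=d_k$ elsewhere. Hence they have bounded action and size, and~\eqref{chain} is an equality. If $\tilde d$ is close enough to $\lim d_k$, the end points $d_k'$ satisfy $\F(d_k';B_1)\le\F(d_k;B_1)+\eta_0/32$ for large $k$.

\emph{Step 2: contraction.} Extend $d_k'|_{B_b}$ $0$-homogeneously to a map $\bar d_k$ on $\R^3$. Outside $B_b$, it satisfies $|\nabla^j\bar d_k|\le c|x|^{-j}$. Thus $\|q(\bar d_k)\|_{L^2(\R^3)}\le c$, and $\Lambda(\bar d_k;\R^3)\le c$ by Hardy's inequality. With $s(t)=\sqrt{1-t}$, define
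\[
\gamma(t,x)=\bar d_k\big(x/s(t)\big)\quad\text{in }B_b,\qquad \gamma(t)=d_k'\quad\text{outside }B_b .
\]
For $t<1$, the map $\gamma(t)$ is stationary. Its time derivative is supported in $B_{sb}$, and scaling gives
\begin{gather*}
\Lambda(\gamma;B_1)+\int_{B_1}\big(|\nabla\gamma|^p+|\nabla^2\gamma|+|\nabla\partial_t\gamma|\big)\le c,\\
\|q(\gamma)\|^2+\|\partial_t\gamma\|^2+\int_{B_1}|\partial_t^2\gamma|\le\frac cs,\qquad \int_{B_1}|\partial_t\gamma|^p\le cs^{3-2p}.
\end{gather*}
All right-hand sides are integrable in $t$, because $p<5/2$. The path is generated by the radial vector field $-(s'/s)x$, cut off in the conical layer outside $B_b$. By~\eqref{stat}, \eqref{chain} is therefore an equality for $t<1$. The same holds for $t=1$, since the energy is an affine function of $s$. The end point equals the cone over $\tilde d|_{\partial B_b}$ in $B_b$.

\emph{Step 3: expansion.} Let $w_k'$ equal $w_k$ on $B_{1/4}$ and $d_k'$ elsewhere, and let $w$ be the weak limit of a subsequence in $H^1(B_b)$. Its trace is $\tilde d|_{\partial B_b}$. Lemma~\ref{lem:target} with $\kappa=\eta_0/32$ gives a map $u$. By lower semicontinuity, for large $k$,
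\[
\F(u;B_b)\le\F(w_k';B_b)+\frac{\eta_0}{16}\le\F(d_k';B_b)-\frac{3\eta_0}{16}.
\]
The contraction of Step~2, applied to $u$, ends at the same cone. We run it backwards. The concatenation of the three paths has bounded action and size and lowers the energy by at least $5\eta_0/32$.
\end{proof}

\section{Surgeries of small action}\label{sec:equal}

In this section, $K_1=K_2=K_3$. We take $K=1$, as other values only change constants. Thus $F=\frac12|\nabla d|^2$ and $q=-\Delta d-|\nabla d|^2d$. We write $x=(y,z)\in\R^2\times\R$. We also fix an even function $\zeta\in C^\infty(\R;[0,1])$ with $\zeta=1$ on $[0,\frac18]$ and $\zeta=0$ on $[\frac14,\infty)$.

A \emph{bubble} is a smooth nonconstant harmonic map $U:\R^2\to\Sp$ of finite energy. It extends smoothly to the point at infinity~\cite{su}, and $e(U)=\frac12\int|\nabla U|^2\ge4\pi$. Hence $W(y,\ell)=U(y/\ell)$ extends to a smooth $0$-homogeneous map on $\{\ell\ge0\}\setminus\{0\}$, with $W(y,0)$ constant and
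\begin{equation}\label{W}
|\nabla_{y,\ell}^jW(y,\ell)|\le c(\ell+|y|)^{-j}.
\end{equation}

\begin{lemma}\label{lem:tube}
Let $\theta>0$ and let $U$ be a bubble. There is $R>0$ such that the following holds. If $\Sp$-valued maps $u_k$ converge to $U(y)$ in $H^2(B_R)$, then for large $k$ there are paths that start at $u_k(R\,\cdot)$, have bounded size and action at most $\theta$, and lower the energy by at least $1$.
\end{lemma}

\begin{proof}
Let $\delta=1/R$ be small, and define
\[
\gamma(t,x)=W(y,\ell),\qquad \ell=\delta\big(1-t\,\zeta(z)\zeta(|y|)\big)\ge\ell_*(t):=\delta(1-t).
\]
Then $\gamma(0)=U(Ry)$, and $\gamma(t)=\gamma(0)$ outside a compact subset of $B_{3/8}$. For $|y|\ge\frac18$, the first and second derivatives of $\gamma$ are $O(\delta)$.

For $|y|<\frac18$, the function $\ell$ does not depend on $y$. Since $U(\cdot/\ell)$ is harmonic, $q(\gamma)=-P_\gamma\partial_z^2\gamma$ there. From $\ell\ge0$ we get $(\partial_z\ell)^2\le2\ell\sup|\partial_z^2\ell|\le c\delta\ell$. Together with~\eqref{W}, this gives on all of $B_1$
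\[
|\partial_t\gamma|+|q(\gamma)|\le\frac{c\delta}{\ell+|y|},\qquad |D^j\gamma|\le\frac c{(\ell+|y|)^j}\quad(j=1,2).
\]
In particular, $\Lambda(\gamma;B_1)\le1+c\|\nabla\gamma\|_{L^3}^2\le c\ell_*^{-2/3}$. It follows that $\mathcal S(\gamma)<\infty$ and
\[
\mathcal A(\gamma)\le c\int_0^1\ell_*^{-2/3}\,\delta^2\log\frac2{\ell_*}\,\mathrm dt\le c\,\delta^{4/3}|\log\delta| .
\]
Inequality~\eqref{chain} is an equality for $t<1$ and holds at $t=1$ by lower semicontinuity.

We now compare the energies of $\gamma(0)$ and $\gamma(1)$ in $\{|y|<\frac18,\ |z|<\frac14\}$. Elsewhere they differ by $O(\delta^2)$. Each cross-section of $\gamma(0)$ has energy $e(U)-O(\delta^2)$. The cross-sections of $\gamma(1)$ have energy at most $e(U)$, and they are constant for $|z|\le\frac18$. Moreover,
\[
\int|\partial_z\gamma(1)|^2\le c\int\delta\ell\log(2/\ell)\,\mathrm dz\le c\delta^2|\log\delta| .
\]
Hence the energy drops by at least $\pi-o(1)$ as $\delta\to0$.

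We precede $\gamma$ by the path $\Pi\big(\tilde u_k+t\chi(\gamma(0)-\tilde u_k)\big)$, where $\tilde u_k=u_k(R\,\cdot)$ and $\chi\in C_c^\infty(B_{1/2})$ equals one on $B_{3/8}$. Afterwards we run $\gamma$ in $B_{3/8}$ and keep the map fixed outside. For fixed $\delta$, the first path converges to the harmonic map $\gamma(0)$ in $H^2(B_1)$, uniformly in $t$. So the additional action and the additional change of energy tend to zero as $k\to\infty$. The assertion follows for small $\delta$.
\end{proof}

Let $d$ be an equilibrium with $\F(d)+\|q\|^2\le m$, and let $\partial_{\rm rad}$ be the radial derivative with center $x$. Radial test fields in~\eqref{stat} give the monotonicity formula
\[
\partial_r\Theta(x,r)\ge\frac2r\int_{\partial B_r(x)}|\partial_{\rm rad}d|^2-2\|q\|\sqrt{\Theta(x,r)/r}.
\]
Thus $\sqrt{\Theta(x,s)}\le\sqrt{\Theta(x,r)}+2\|q\|\sqrt r$ for $s\le r$, and there is $M=M(m)$ with
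\begin{equation}\label{mono}
\Theta(x,r)\le M,\qquad \int_{B_{1/4}(x)}\frac{|\partial_{\rm rad}d|^2}{|\cdot-x|}\le M .
\end{equation}
If $\Theta(x,\rho)<\eps_0$ and $m\rho\le\eps_0$, then $\Theta(x',s)\le12\eps_0$ for $x'\in B_{\rho/2}(x)$ and $s\le\rho/2$. By Lemma~\ref{lem:H2}, property (T1) therefore holds for all $\rho\le\eps_0/m$.

\begin{lemma}\label{lem:extract}
For all $m$ and $\theta>0$ there is $\delta\in(0,1)$ with the following property. Let $d$ be an equilibrium with $\F(d)+\|q\|^2\le m$, let $r\le\delta$, and let $\omega$ be a unit vector. If
\[
\Theta(x,\delta r)\ge\eps_0\qquad\text{and}\qquad\int_{B_r(x)}|\partial_\omega d|^2\le\delta^2r,
\]
then $d$ has a $\theta$-surgery of radius at most $r$.
\end{lemma}

\begin{proof}
Take counterexamples with $\delta_k\to0$, rescale them by $\delta_kr_k$, and rotate $\omega$ to the $z$-axis. The resulting stationary maps $u_k$ satisfy $\Theta_{u_k}(0,1)\ge\eps_0$ and
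\begin{equation}\label{cyl}
\Theta_{u_k}\le M,\qquad q(u_k)\to0\quad\text{and}\quad\partial_zu_k\to0\quad\text{in }L^2_{\rm loc}(\R^3).
\end{equation}
By Lemma~\ref{lem:tube}, it suffices to show that $u_k$, or a further blow-up of it, has a subsequence converging to a bubble in $H^2_{\rm loc}(\R^3)$.

Testing~\eqref{stat} with $(0,0,\varphi)$ gives $\int|\nabla u_k|^2\partial_z\varphi\to0$. Along a subsequence, $|\nabla u_k|^2\mathrm dx\rightharpoonup\nu\otimes\mathrm dz$ for a finite measure $\nu\ne0$ on $\R^2$.

Suppose first that all atoms of $\nu$ have mass below $\eps_0/2$. Then every point is the center of a ball with $\limsup\Theta_{u_k}<\eps_0$. By (T1), $u_k$ is bounded in $H^2_{\rm loc}$, so a subsequence converges in $W^{1,4}_{\rm loc}$. Then $\Delta u_k=-|\nabla u_k|^2u_k-q(u_k)$ converges in $L^2_{\rm loc}$, and $u_k$ converges in $H^2_{\rm loc}$. The limit is harmonic, independent of $z$ and has energy measure $\nu$, so it is a bubble.

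Otherwise, $\nu$ has a finite, nonzero number of atoms of mass at least $\eps_0/2$. Let $Y\subset\R^2$ be a closed disc centered at one of them, with none of them on $\partial Y$. By (C) and the weak type estimate for the maximal function, there are $z_k\in(-1,1)$ such that $u_k$ is smooth near $Y\times\{z_k\}$ and
\[
\sup_{0<s<1}\frac1s\int_{Y\times(z_k-s,z_k+s)}|\partial_zu_k|^2\to0 .
\]
The continuous function $\phi_k(s)=\max_{y\in Y}\Theta_{u_k}((y,z_k),s)$ tends to zero as $s\to0$. For each fixed $s$, we have $\liminf_k\phi_k(s)\ge\eps_0$. Hence there are $s_k\to0$ with $\phi_k(s_k)=\eps_0/2$. Let $y_k$ attain this maximum. Near $\partial Y\times[-1,1]$, the maps $u_k$ are bounded in $H^2$, so $y_k$ stays away from $\partial Y$.

The maps $u_k((y_k,z_k)+s_k\,\cdot)$ again satisfy~\eqref{cyl}. The integral of their squared gradient is $\eps_0/2$ on $B_1$. For each $y\in\R^2$, it is at most $\eps_0/2$ on $B_1((y,0))$ for large $k$. Their limit measure on $\R^2$ is thus nonzero, with atoms of mass at most $\eps_0/4$, and the first case applies.
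\end{proof}

\begin{proposition}\label{prop:equal}
For all $m$ and $\theta>0$ there are $r_m>0$ and $C_m$ with the following property. Let $d$ be an equilibrium with $\F(d)+\|q\|^2\le m$ and let $r\le r_m$. If $d$ has no $\theta$-surgery of radius at most $r$, then $d$ is $(C_m,0)$-tame below $r/4$.
\end{proposition}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:extract} and let $r_m=\min\{\delta,\eps_0/m,1/4\}$. Only (T2) remains to be shown. Fix $\beta\in(0,\frac12]$ with $16\beta^2M\le\delta^2$.

Let $x,x'\in Z_s\cap B_{r/4}(x_0)$ have distance $\ell\ge s/(\beta\delta)$, and set $\omega=(x'-x)/\ell$. On $B_{\beta\ell}(x')$, the radial direction with center $x$ differs from $\omega$ by at most $2\beta$. Since $\Theta(x',\delta\beta\ell)\ge\eps_0$ and there is no surgery, Lemma~\ref{lem:extract} gives
\[
\delta^2\beta\ell<\int_{B_{\beta\ell}(x')}|\partial_\omega d|^2\le2\int_{B_{\beta\ell}(x')}|\partial_{\rm rad}d|^2+8\beta^3M\ell .
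\]
So the annulus $B_{2\ell}(x)\setminus B_{\ell/2}(x)$ contributes at least $\delta^2\beta/8$ to the integral in~\eqref{mono}. For fixed $x$, a sequence of such distances with $\ell_{j+1}\le\ell_j/4$ therefore has at most $J=8M/(\delta^2\beta)$ terms.

Let $Y_0$ be a maximal $s/(\beta\delta)$-separated subset of $Z_s\cap B_{r/4}(x_0)$; we may assume that it is nonempty. As long as $Y_j$ has at least two points, split it into at most $c_*$ parts of diameter at most $\frac18\operatorname{diam}Y_j$, where $c_*$ is absolute. Let $Y_{j+1}$ be a part with the most points. The process ends with $Y_k=\{x\}$, and $\#Y_0\le c_*^k$. For $j<k$, the set $Y_j$ contains a point at a distance $\ell_j\in[\frac12\operatorname{diam}Y_j,\operatorname{diam}Y_j]$ from $x$. Since $\ell_{j+1}\le\ell_j/4$, we get $k\le J$. Thus $Z_s\cap B_{r/4}(x_0)$ is covered by $c_*^J$ balls of radius $s/(\beta\delta)$, and hence by $C_m$ balls of radius $s$.
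\end{proof}

\section{Proof of the main result}\label{sec:main}

For general Frank constants, let $\theta=\theta_0$ and $a=a_0$. For equal constants, let $\theta>0$ be arbitrary and $a=0$. In both cases, Propositions~\ref{prop:general} and~\ref{prop:equal} provide numbers $r_m$ and $C_m$ for every $m\in\mathbb N$ such that
\begin{equation}\label{key}
\begin{gathered}
\text{an equilibrium with }\F(d)+\|q\|^2\le m\text{ and no $\theta$-surgery of radius at most }r\le r_m\\
\text{is $(C_m,a)$-tame below }r/4 .
\end{gathered}
\end{equation}
Given $v,d,N,g,h$, we abbreviate
\begin{align*}
\mathcal T(\varphi)&=(T^E(d),\nabla\varphi)+\F'(d)[L(d)\nabla\varphi],\\
\mathcal M(\varphi)&=\mathcal T(\varphi)-((v\cdot\nabla)v,\varphi)-(\mathbb C(d)\nabla v,\nabla\varphi)+\langle g,\varphi\rangle-(h,L(d)\nabla\varphi),\\
\mathcal K(\xi)&=(N-L(d)\nabla v,\xi)+(d,(v\cdot\nabla)\xi),\\
\Xi(\psi)&=\F'(d)[\psi\times d]-(h,\psi\times d)+\tfrac12\|\psi\|^2 .
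\end{align*}
Conditions (i) and (ii) of Definition~\ref{def:weak} amount to
\begin{equation}\label{three}
\frac{\mathrm d}{\mathrm dt}(v,\varphi)=\mathcal M(\varphi),\qquad\frac{\mathrm d}{\mathrm dt}(d,\xi)=\mathcal K(\xi),\qquad q(d)=P_d(h-N).
\end{equation}
Indeed, the second identity is~\eqref{N} and implies $N\cdot d=0$.

Let $V_n$ be the space of solenoidal trigonometric polynomials of degree at most $n$. We extend $(g_0,h_0)$ by zero for $t>T$ and approximate it in the $L^2$-norm in time by smooth, compactly supported forces $(g^n,h^n)$. The approximate solutions consist of steps of two kinds.

\subsection*{Free steps}
Let $(v,d)\in V_n\times H^1(\Omega;\Sp)$ be given at time $t$, and set $(g,h)=(g^n,h^n)(t)$. For a step size $\tau$, define $v^+\in V_n$ by
\[
(v^+-v,\varphi)=\tau\mathcal M(\varphi)\qquad\text{for all }\varphi\in V_n .
\]
Let $\Phi_s$ be the volume preserving flow of $v$, and let $w=\Pi(d-\tau L(d)\nabla v)\circ\Phi_{-\tau}$. Choose a smooth $\tilde w$ with $|\tilde w|\le1$ and $\|\tilde w-w\|\le\tau^2$. Let $d^+$ minimize
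\[
\F(u)+\frac1{2\tau}\|u-\tilde w\|^2-(h,u)
\]
in $H^1(\Omega;\Sp)$, and set $N=(d^+-\tilde w)/\tau$. Then $d^+$ is an equilibrium with $f=\tilde w/\tau+h$ and $q(d^+)=P_{d^+}(h-N)$.

\begin{lemma}\label{lem:free}
Let $\E(v,d)\le E_*$. If $\tau$ is small in terms of $n$ and $E_*$, then for all $\psi,\xi$ of $C^2$-norm at most $n$,
\begin{gather}
\E(v^+,d^+)+\tau\big(\mathcal R-\tfrac12\|N\|^2-\Xi(\psi)\big)\le\E(v,d)+\tau/n,\label{free1}\\
|(d^+-d,\xi)-\tau\mathcal K(\xi)|\le\tau/n .\label{free2}
\end{gather}
\end{lemma}

\begin{proof}
All norms of $v$ are bounded in terms of $n$ and $E_*$, and so are the constants in the $O$-terms below. We have $\Pi(d-\tau L(d)\nabla v)=d-\tau L(d)\nabla v+O(\tau^2)$ in $H^1\cap L^\infty$. Taylor expansion and the change of variables $x=\Phi_\tau(x')$ give
\[
\tfrac12\|v^+\|^2=\tfrac12\|v\|^2+\tau\mathcal M(v)+O(\tau^2),\qquad \F(w)=\F(d)-\tau\mathcal T(v)+O(\tau^2),
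\]
as well as~\eqref{free2}. Comparing $d^+$ with $\Pi(w+\tau\psi\times w)$ yields
\[
\F(d^+)+\tfrac\tau2\|N\|^2-\tau(h,N)\le\F(w)+\tau\Big(\F'(w)[\psi\times w]-(h,\psi\times w)+\tfrac12\|\psi\|^2\Big)+O(\tau^2).
\]
By the same change of variables, the bracket equals $\Xi(\psi)+O(\tau)$. We add the three relations. The terms $\mathcal T(v)$ cancel, and~\eqref{free1} follows.
\end{proof}

\subsection*{Surgery steps}
Let $d$ be an equilibrium and $v\in V_n$. The \emph{level} of $(v,d)$ is the least $m\in\mathbb N$ with $\|v\|_{H^1}^2+\F(d)+\|q\|^2\le m$. Suppose that $d$ has a $\theta$-surgery $\gamma$ on $B=B_r(x_0)$ with $r\le r_m$, but none of radius at most $r/2$.

During a time interval $[t_0,t_0+r^2]$, we keep $v$ fixed and keep $d$ fixed outside $B$. In $B$, we set
\[
d(t,x)=\gamma\Big(\frac{t-t_0}{r^2},\frac{x-x_0}r\Big).
\]
We define $N$ by~\eqref{N} and the forces by
\begin{equation}\label{control}
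h=N+q,\qquad\langle g,\varphi\rangle=((v\cdot\nabla)v,\varphi)+(\mathbb C(d)\nabla v,\nabla\varphi)+(N,L(d)\nabla\varphi)-(q,(\varphi\cdot\nabla)d).
\end{equation}
Since $d(t)$ is stationary for a.e.~$t$, the identities~\eqref{three} hold exactly during this step. By~\eqref{chain},
\begin{equation}\label{surE}
\E(v,d(t))-\E(v,d(t_0))\le\int_{t_0}^t(q,\partial_td)\,\mathrm ds\le\theta r ,
\end{equation}
and the complete step lowers the energy by at least $\eta r$.

\begin{lemma}\label{lem:cost}
There is a constant $c_0$, depending only on $L$ and $\mathbb C$, such that
\[
\int_{t_0}^{t_0+r^2}\big(\|v\|_{H^1}^2+\|N\|^2+\|g\|_{(H^1_\sigma)^*}^2+\|h\|^2\big)\,\mathrm dt\le2c_0\theta r
\]
whenever $r$ is small in terms of $m$ and $\theta$.
\end{lemma}

\begin{proof}
Let $\Lambda(t)=\Lambda(d(t);B)$, and let $c_m$ denote constants that may depend on $m$ and $\theta$. By~\eqref{key}, $d(t_0)$ is tame below $r/8$. By~\eqref{hardy} and a cut-off argument, all $\varphi\in H^1(\Omega)$ satisfy
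\begin{equation}\label{hardy2}
\int_B|\nabla d(t)|^2\varphi^2\le c\Lambda(t)\|\varphi\|_{H^1}^2,\qquad\int_{\Omega\setminus B}|\nabla d(t)|^2\varphi^2\le c_mr^{-2/3}\|\varphi\|_{H^1}^2 .
\end{equation}
Since $\|v\|_{H^1}^2\le m$ and $\|q\|_{L^2(\Omega\setminus B)}^2\le m$, it follows that
\[
\|(v\cdot\nabla)d\|^2\le c_m(\Lambda+r^{-2/3}),\qquad|(q,(\varphi\cdot\nabla)d)|\le\big(c\Lambda^{1/2}\|q\|_{L^2(B)}+c_mr^{-1/3}\big)\|\varphi\|_{H^1}.
\]
Thus the integrand in the assertion is at most
\[
c_0\big(\|\partial_td\|^2+\Lambda\|q\|_{L^2(B)}^2\big)+c_m(\Lambda+r^{-2/3}).
\]
By scaling and Definition~\ref{def:sur}, its integral is at most $c_0\theta r+c_m(r^{3/2}+r^{4/3})$.
\end{proof}

\subsection*{The flow with surgery}
Fix a decreasing null sequence $\rho_m\le r_m$ such that Lemma~\ref{lem:cost} holds for $r\le\rho_m$. We may take $\rho_1$ as small as we wish.

We start with a free step from $d_0$ and the projection of $v_0$ onto $V_n$. After each free step, let $m$ be the level and let $r_*\in[0,\infty]$ be the infimum of the radii of all $\theta$-surgeries of the current equilibrium. We require $\tau\|h^n\|_{L^\infty}\le1$, so that $\|f\|_{L^\infty}\le2/\tau$. Then~\eqref{deficit} gives $r_*\ge c\sqrt\tau$.
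\begin{itemize}
\item If $r_*\ge\rho_m$, we continue with a free step. By~\eqref{key}, it starts from a director that is $(C_m,a)$-tame below $\rho_m/8$.
\item If $r_*<\rho_m$, we perform a surgery step of radius $r<\min\{2r_*,\rho_m\}$, followed by a free step.
\end{itemize}
The process passes the time $T$ after finitely many steps, and then we stop.

Surgery steps lower the energy. Hence~\eqref{free1} with $\psi=0$, together with the inequalities of Korn, Young and Gronwall, gives
\begin{equation}\label{apriori}
\max_{\text{ends of steps}}\E+\sum_{\text{free steps}}\tau\big(\|v\|_{H^1}^2+\|N\|^2\big)+\sum_{\text{surgeries}}r\le E_* .
\end{equation}
The constant $E_*$ depends on the data, but not on $n$, $\theta$ or $(\rho_m)$. To be precise, we first compute $E_*$ from~\eqref{free1}, then choose $\tau=\tau_n$ according to Lemma~\ref{lem:free}, and verify the bound by induction over the steps. We also require that $\tau_n\le1/n$ and that $(g^n,h^n)$ varies by at most $1/n$ during a free step. There are at most $c\tau_n^{-1/2}$ surgeries. So the free steps adjacent to a surgery have total length at most $c\tau_n^{1/2}$.

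On each free step, let $v_n,d_n,N_n,g_n,h_n$ be the values $v,d,N,g,h$ used in that step, and let $d_n^+=d^+$. On surgery steps, we use the functions defined there and set $d_n^+=d_n$. In both cases, $d_n^+$ is stationary for a.e.~$t$, with $q_n:=q(d_n^+)=P_{d_n^+}(h_n-N_n)$. By~\eqref{surE}, \eqref{apriori} and Lemma~\ref{lem:cost}, the energy is uniformly bounded, $v_n$ is bounded in $L^2(0,T;H^1)$, $N_n$ is bounded in $L^2(0,T;L^2)$, and $(g_n,h_n)$ is bounded in $\X$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We pass to subsequences without relabeling. Let $v,d,N,g,h$ be the weak limits.

\emph{Step 1: the forces.} Order the surgeries by decreasing radius $r_{n,j}$, and let $I_{n,j}$ be their time intervals. We fill up the sequence with empty intervals. By~\eqref{apriori}, $r_{n,j}\le E_*/j$. We may assume that, for each $j$, the radii, the centers and the intervals converge, say $r_{n,j}\to\bar r_j$ and $I_{n,j}\to I_j$. Let $\mathcal I_n=\bigcup_jI_{n,j}$ and $I=\bigcup_jI_j$, both intersected with $(0,T)$. Since $\sum_{j>J}r_{n,j}^2\le E_*^2/J$, the characteristic functions of $\mathcal I_n$ converge in $L^1$ to that of $I$. Therefore
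\begin{equation}\label{forces}
(g_n,h_n)1_{\mathcal I_n^c}\to(g_0,h_0)1_{I^c}\qquad\text{strongly in }\X .
\end{equation}
In particular, $(g,h)=(g_0,h_0)$ outside $I$. By~\eqref{apriori} and Lemma~\ref{lem:cost},
\[
|I|\le\rho_1E_*,\qquad\|(g,h)-(g_0,h_0)\|_\X\le(2c_0\theta E_*)^{1/2}+\|(g_0,h_0)1_I\|_\X .
\]
For small $\rho_1$, this gives the assertions on the forces for general constants. For equal constants, we first choose $\theta$ small and then $\rho_1$.

\emph{Step 2: compactness.} Let $\varphi\in\bigcup_nV_n$ and let $\xi$ be smooth. By construction and~\eqref{free2}, the integrated forms of the first two identities in~\eqref{three} hold for the approximations, up to errors that tend to zero uniformly in $t$. The integrands are bounded in $L^2(0,T)$. By the Arzel\`a--Ascoli theorem, $v_n(t)\rightharpoonup v(t)$ in $L^2$ and $d_n(t)\rightharpoonup d(t)$ in $H^1$, uniformly in $t$. The limits are weakly continuous and attain the initial values. Moreover, $d_n\to d$ in $L^\infty(0,T;L^2)$ and, by the bound in $L^2(0,T;H^1)$, $v_n\to v$ in $L^2(0,T;L^2)$.

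Let $G_{n,m}$ be the union of the free steps that directly follow a free step and start at a level at most $m$. By~\eqref{apriori} and $\|q(d^+)\|\le\|N\|+\|h\|$,
\begin{equation}\label{good}
|(0,T)\setminus(\mathcal I_n\cup G_{n,m})|\le c/m+c\tau_n^{1/2}.
\end{equation}
For $t\in G_{n,m}$, Lemma~\ref{lem:tame} bounds $d_n(t)$ in $W^{1,p}\cap W^{2,1}$ in terms of $m$. So $d_n(t)$ lies in a fixed compact subset of $H^1$, on which convergence in $L^2$ implies convergence in $H^1$. With~\eqref{good}, we see that $d_n$ is a Cauchy sequence in measure on $I^c$ with values in $H^1$.

Now let $\bar r_j>0$. The level of the $j$-th surgery is bounded in $n$, because $\rho_m\to0$. Hence the frozen part of the director lies in a compact subset of $H^1$. The sizes of the paths are bounded as well, so their derivatives $D\gamma$ are precompact in $L^2(Q)$. Together with the energy bound, we obtain
\begin{equation}\label{strong}
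d_n\to d\quad\text{in }L^2(0,T;H^1),\qquad1_{I_{n,j}}\partial_td_n\to1_{I_j}\partial_td\quad\text{in }L^2(0,T;L^2)\ \text{ if }\bar r_j>0 .
\end{equation}
On the free steps, $d_n^+(t)=d_n(t+\tau_n)$ outside a set of measure $c\tau_n^{1/2}$. Thus also $d_n^+\to d$ in $L^2(0,T;H^1)$.

\emph{Step 3: the equations.} Every term in $\mathcal M$, in $\mathcal K$ and in
\[
\F'(d_n^+)[\psi\times d_n^+]=(h_n-N_n,\psi\times d_n^+)
\]
contains at most one factor that converges only weakly. Hence~\eqref{three} holds in the limit, and $q_n\rightharpoonup q=q(d)$ in $L^2(0,T;L^2)$. In the same way,~\eqref{stat} passes to the limit, so $d(t)$ is stationary for a.e.~$t$.

\emph{Step 4: the energy inequality.} On $I_j$, the velocity is constant in time. By~\eqref{three} and stationarity, $g$ is given there by the formula in~\eqref{control}. By~\eqref{hardy2} and Fatou's lemma, the map $\varphi\mapsto(\varphi\cdot\nabla)d(t)$ is bounded from $H^1$ to $L^2$ for a.e.~$t\in I_j$. We may therefore insert $\varphi=v$. With $P_dh=N+q$, this gives
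\begin{equation}\label{RI}
\mathcal R=(q,(v\cdot\nabla)d)-(q,N-L(d)\nabla v)=-(q,\partial_td)\qquad\text{a.e.~on }I .
\end{equation}

Fix $t\in[0,T]$, $J\in\mathbb N$ and a smooth function $\psi$ on $[0,T]\times\Omega$. We sum~\eqref{free1} over the free steps completed by time $t$, with $\psi$ evaluated at the beginning of each step. For the $J$ largest surgeries, we use~\eqref{surE}. Every other surgery either is completed and lowers the energy, or is in progress at time $t$ and raises it by at most $\theta E_*/J$. By~\eqref{forces}, \eqref{strong} and weak lower semicontinuity, the limit $n\to\infty$ gives
\[
\E(v(t),d(t))+\int_{(0,t)\setminus I}\big(\mathcal R-\tfrac12\|N\|^2-\Xi(\psi)\big)\le\E(v_0,d_0)+\sum_{j\le J}\int_{I_j\cap(0,t)}(q,\partial_td)+\frac{\theta E_*}J .
\]
Indices with $\bar r_j=0$ do not contribute, by~\eqref{surE}. The last identity in~\eqref{three} shows that $-\Xi(\psi)=(N,\psi\times d)-\frac12\|\psi\|^2$. This tends to $\frac12\|N\|^2$ in $L^1(0,T)$ as $\psi\to d\times N$ in $L^2(0,T;L^2)$. Letting $J\to\infty$ and using~\eqref{RI}, we arrive at~\eqref{energy}.

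\emph{Step 5: the singular set.} By~\eqref{good}, for a.e.~$t\notin I$ there is $m$ with $t\in G_{n,m}$ for infinitely many $n$. Along a subsequence, the maps $d_n(t)$ are tame with fixed constants. For every small $s$, they are thus bounded in $H^2$ outside $cs^{-a}$ balls of radius $s$. We let the centers converge. The closed set of points near which $d(t)$ is not of class $H^2$ is then covered by $cs^{-a}$ balls of radius $2s$. Its dimension is at most $a<1$, and it is finite if $a=0$.
\end{proof}

\appendix
\section{Appendix}

The following example shows that compactness alone does not allow the limit $\eps\to0$ in Theorem~\ref{thm:main}. It is a dynamic relative of the static examples in~\cite{hlp,dll}.

\begin{proposition}\label{prop:ex}
Let $K_1=K_2=K_3=1$. There are smooth solutions $(0,d_k)$ of~\eqref{EL} with a common initial value and bounded energy, whose forces converge strongly in $\X$, and whose weak limit violates~\eqref{mom} for the limit forces.
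\end{proposition}

\begin{proof}
Let $U$ be the inverse stereographic projection, and let $W$ and $\zeta$ be as in Section~\ref{sec:equal}. Choose a smooth function $\beta(t,z)\in[0,1]$, periodic in $z$, with $\beta(0,\cdot)=1$ and zero set $\{t\ge T/2,\ |z|\le1/4\}$. Set
\[
d_k=W\big(y,\zeta(|y|)\ell_k\big),\qquad\ell_k=\tfrac1k+(1-\tfrac1k)\beta^4,
\]
and define $(g_k,h_k)$ by~\eqref{control} with $v=0$. We have $|\partial_t\ell_k|+|\partial_z^2\ell_k|\le c\ell_k^{1/2}$ and $|\partial_z\ell_k|\le c\ell_k^{3/4}$. As in Lemma~\ref{lem:tube}, it follows that
\[
|\partial_td_k|+|\partial_zd_k|+|q(d_k)|\le c|y|^{-1/2}\in L^2(\Omega),\qquad|\nabla d_k|\,|q(d_k)|\le c|y|^{-3/2}\in L^{6/5}(\Omega).
\]
The energies of the cross-sections are bounded, and $d_k$ converges smoothly to a map $d$ away from the axis. By dominated convergence, $(g_k,h_k)$ converges in $\X$.

For $t\ge T/2$, the cross-sections with $|z|\le1/4$ concentrate, while the others converge in $H^1$. Since $\int\partial_iU\cdot\partial_jU=4\pi\delta_{ij}$,
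\[
T^E(d_k)\,\mathrm dx\rightharpoonup T^E(d)\,\mathrm dx+4\pi\operatorname{diag}(1,1,0)\,\mathcal H^1|_{\{y=0,\ |z|\le1/4\}} .
\]
All other terms in~\eqref{mom} converge to the corresponding terms for $(0,d)$. Applied to the gradient of a solenoidal field $\varphi$, the concentrated part gives $4\pi\big(\varphi_3(0,-\frac14)-\varphi_3(0,\frac14)\big)$. This does not vanish for all $\varphi$.
\end{proof}

\end{document}
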